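\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
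\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hyperbolic lattices in the free field]{Hyperbolic lattices in the free field and a noncommutative form of Coble's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiplicative group of the free skew field on two generators contains the fundamental group of a hyperbolic $d$-manifold of finite volume for each $2\le d\le 7$.
We also identify the group generated there by the ratios of the equations of the lines joining $n$ general points of the plane.
For $n=10$ this is the analogue, with free variables in place of $2\times 2$ matrices, of Coble's conjecture for the group generated by the $45$ Bertini involutions of a rational sextic.
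The conjecture itself is not proved.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, the ground field is $\bC$.
Let $D$ be the {\it free field} on two generators $s,t$, i.e., the universal skew field of fractions of the free algebra $\bC\langle s,t\rangle$ (cf.~Amitsur \cite{Am66} and Cohn \cite{Co95}).
Its elements are rational expressions in $s$ and $t$.
Two expressions are equal if they agree at every pair of square matrices, of any size, where both are defined.
We put $x=(x_0,x_1,x_2)\coloneqq(1,s,t)$, so that every nonzero linear form $\ell$ on $\bP^2$ gives an element $\ell(x)\in D^\times$.

Much of the work on multiplicative groups of skew fields concerns their free subgroups; see \cite{BG18,HMM13}.
Many other groups, such as torsion-free virtually compact special groups, are known to lie in {\it some} skew field, built from the group (Fisher--S\'anchez-Peralta \cite{FS23}).
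For the free field the problem is more rigid, since each relation of a subgroup has to be an identity valid for matrices of every size.
We consider the following question.
We have not seen it stated in print, and we know of no earlier example of a lattice of $\SO(d,1)$ in $D^\times$ with $d\ge3$.

\begin{question}\label{q-lattice}
Which non-compact simple Lie groups have a lattice that embeds in $D^\times$?
\end{question}

Groups with Kazhdan's property (T) are easily excluded (see Proposition \ref{prop-cons}), so up to local isomorphism only $\SO(d,1)$ and $\SU(d,1)$ remain.

The real hyperbolic case is tied to a classical problem on automorphisms of surfaces.
Let $S$ be a general {\it Coble surface}, i.e., the blowup of the ten nodes $q_1,\dots,q_{10}$ of a general rational plane sextic, and let $C\simeq\bP^1$ be the proper transform of the sextic.
Then $\Aut(S)$ is a lattice in $\Or(9,1)$ and preserves $C$ (cf.~Coble \cite{Cb19} and Cantat--Dolgachev \cite{CD12}).
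{\it Coble's conjecture} \cite{Cb39} predicts that $\Aut(S)\to\Aut(C)=\PGL_2(\bC)$ is injective for generic $S$.
It is recorded as open by Pieroni \cite{Pi26a,Pi26b}.

To make the connection, for $n\ge3$ consider the lattice of signature $(1,n-1)$
$$\Lambda_n\coloneqq\bZ f_1\oplus\dots\oplus\bZ f_n,\qquad f_i\cdot f_j=1-\delta_{ij}.$$
For $i\ne j$, let $\beta_{ij}\in\Or(\Lambda_n)$ act as $1$ on $\langle f_i,f_j\rangle$ and as $-1$ on its orthogonal complement.
These are the half-turns about the edges of a regular ideal simplex in the hyperbolic space $\bH^{n-1}$.
Denote by $B_n$ the group they generate, and by $B_n^+$ the subgroup generated by the products $\beta_{ij}\beta_{kl}$.
The next statement is essentially classical.

\begin{prop}\label{prop-coble}
Let $S$ be a general Coble surface, and $b_{ij}$ the Bertini involution defined by the eight nodes other than $q_i$ and $q_j$.
\begin{enumerate}[{\em (1)}]
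\item The $b_{ij}$ are automorphisms of $S$, and $b_{ij}\mapsto\beta_{ij}$ identifies the group they generate with $B_{10}$.
\item There are distinct points $p_1,\dots,p_{10}\in\bP^2$ and $2\times2$ matrices $s_0,t_0$ such that
$$(b_{ij}b_{kl})|_C=\ell_{ij}(1,s_0,t_0)\,\ell_{kl}(1,s_0,t_0)^{-1}\quad\text{in }\PGL_2(\bC),$$
where $\ell_{ij}$ is an equation of the line $p_ip_j$.
\end{enumerate}
\end{prop}

So on $B_{10}^+$, Coble's conjecture says that a word in the ratios $\ell_{ij}\ell_{kl}^{-1}$ is scalar at $(s_0,t_0)$ only if the corresponding word in the half-turns is trivial.
We prove this statement with the free variables $s,t$ in place of $s_0,t_0$, for any number of points in general position.
The same method answers Question \ref{q-lattice} affirmatively for $\SO(d,1)$ with $d\le7$.
These two results are Theorems \ref{thm-A} and \ref{thm-B}.

\begin{theorem}\label{thm-A}
Let $X$ be the blowup of $n$ points of $\bP^2$, with $3\le n\le8$, exceptional curves $E_1,\dots,E_n$, and $H$ the pullback of a line. Assume that
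\begin{enumerate}[{\em (i)}]
\item $X$ is a del Pezzo surface, and
\item no three $(-1)$-curves of $X$ have a common point.
\end{enumerate}
Let $\Gamma$ be the stabilizer of $y\coloneqq H-\sum E_i$ in the subgroup of $\Or(\Pic X)$ generated by the reflections in the $(-1)$-curves. Then:
\begin{enumerate}[{\em (1)}]
\item $\Gamma$ is a torsion-free subgroup of finite index in $\Or(y^\perp)\simeq\Or(\Lambda_n)$.
Thus it is the fundamental group of a non-compact arithmetic hyperbolic $(n-1)$-manifold of finite volume.
\item There is a homomorphism $h\colon\Gamma\to D^\times$ whose composition with $D^\times\to D^\times/\bC^\times$ is injective.
\end{enumerate}
\end{theorem}

Conditions (i) and (ii) hold for general points, by Lemma \ref{lem-general}.

\begin{theorem}\label{thm-B}
Let $p_1,\dots,p_n\in\bP^2$ be $n\ge3$ distinct points, and $\ell_{ij}$ an equation of the line $p_ip_j$. Assume that
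\begin{enumerate}[{\em (i)}]
\item no three of the points are collinear, and
\item no three of the lines have a common point outside $\{p_1,\dots,p_n\}$.
\end{enumerate}
Then $\beta_{ij}\beta_{kl}\mapsto\ell_{ij}(x)\,\ell_{kl}(x)^{-1}$ extends to an injective homomorphism $B_n^+\to D^\times/\bC^\times$.
\end{theorem}

\begin{remark}
(1) Theorem \ref{thm-B} does not imply Coble's conjecture, even for the subgroup $B_{10}^+$.
It shows that each non-trivial element is detected by matrices of some size, and our proof gives no way to reduce that size to $2$.
We also leave Question \ref{q-lattice} open for $\SO(d,1)$ with $d\ge8$ and for $\SU(d,1)$ with $d\ge2$.

(2) Condition (ii) of Theorem \ref{thm-B} cannot be dropped.
Let $a,b,c\in D$ be the values of three pairwise non-proportional linear forms.
If the forms are linearly dependent, then $ba^{-1}$ and $ca^{-1}$ commute.
Otherwise these two elements generate $D$, so they do not commute.
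An extra triple point therefore creates a relation which fails for general points, and hence fails in $B_n^+$.
\end{remark}

\begin{example}
Take the points $[1:0:0]$, $[0:1:0]$, $[0:0:1]$ and $[1:1:1]$.
By Theorem \ref{thm-B}, the five elements
$$s,\quad t,\quad 1-s,\quad 1-t,\quad s-t$$
generate a subgroup of $D^\times/\bC^\times$ isomorphic to $B_4^+$.
This group is a lattice in $\PGL_2(\bC)$.

Indeed, let $\sigma$ be the reflection in the face $f_1f_2f_3$ of the regular ideal tetrahedron.
Together with the transpositions $(12)$, $(23)$, $(34)$ it generates the Coxeter group $[3,3,6]$, which has finite covolume in $\bH^3$.
Placing $f_1$ at infinity, one sees that $\sigma\beta_{14}\sigma=\beta_{12}\beta_{14}\beta_{13}$.
Similar formulas hold for $\beta_{24}$ and $\beta_{34}$, and $\sigma$ commutes with the other three half-turns.
Also $\beta_{12}=(\sigma\cdot(34))^3$.
So $B_4$ is a normal subgroup of $[3,3,6]$, and the quotient is an image of the finite group $[3,3,3]$.
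\end{example}

We close the introduction with two consequences of Theorem \ref{thm-A}, and with the obstruction mentioned after Question \ref{q-lattice}.

\begin{prop}\label{prop-cons}
\begin{enumerate}[{\em (1)}]
\item Let $q$ be a rational quadratic form of signature $(1,d)$ with $2\le d\le4$.
Then a finite-index subgroup of $\Or(q,\bZ)$ embeds in $D^\times$.
In particular, $D^\times$ contains a finite-index subgroup of every Bianchi group, and the fundamental group of a closed hyperbolic $3$-manifold.
\item $D^\times$ has a finitely generated subgroup which is not finitely presented.
\item Every infinite finitely generated subgroup of $D^\times$ has a finite-index subgroup mapping onto $\bZ$.
So it does not have property {\rm (T)}.
\end{enumerate}
\end{prop}

The link between rational surfaces and noncommutative rational functions is due to Kontsevich \cite{Ko11} and Usnich \cite{Us11}; the latter obtains a noncommutative ring from a quotient of the derived category of the surface.
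Our functor $\Phi$ in Section \ref{sec-sheaves} is a concrete version of that idea.
It rests on the correspondence between acyclic sheaves on plane curves and matrices of linear forms (cf.~Beauville \cite{Be00}), and Proposition \ref{prop-inj} is modelled on Cohn's theory of torsion modules over free algebras.
The right-angled polyhedra behind Theorem \ref{thm-A} are those of Potyagailo--Vinberg \cite{PV05}.

\section{Preliminary results}\label{sec-pre}

\begin{notation}
Let $z_0,z_1,z_2$ be homogeneous coordinates on $\bP^2$.
In Sections \ref{sec-pre}--\ref{sec-proofs}, $\pi\colon X\to\bP^2$ is the blowup of $n\ge3$ distinct points $p_i$, with exceptional curves $E_i$, and $H$ is the pullback of a fixed general line.

A coherent sheaf is {\it acyclic} if all of its cohomology groups, including $H^0$, vanish.
A divisor $\Delta$ is acyclic if $\cO_X(\Delta)$ is.
For instance, $-H$ and $-2H$ are acyclic.
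So is the sheaf $\cS_E\coloneqq\cO_E(-1)$, for any $(-1)$-curve $E$.

A {\it configuration} is a finite set $\cE$ of $(-1)$-curves on $X$, no three of which have a common point.
Two members of $\cE$ are {\it neighbours} if they are distinct and meet.

Tensor products with $D$ are taken over $\bC$.
They are right $D$-modules, on which $x_i$ acts by left multiplication.
\end{notation}

The following theorem of Cohn is all that the proofs of the two main theorems need about the free field.

\begin{lemma}[{cf.~\cite[\S6.3]{Co95} and \cite[Theorem 1]{FR04}}]\label{lem-rank}
Let $P_0,P_1,P_2\colon U\to W$ be linear maps of finite-dimensional complex vector spaces.
If
$$P(x)\coloneqq\sum P_i\otimes x_i\colon U\otimes D\to W\otimes D$$
is not injective, then some subspace $U'\subseteq U$ satisfies $\dim\sum_iP_i(U')<\dim U'$.
In particular, $P(x)$ is injective as soon as $P(w)\coloneqq\sum w_iP_i$ is injective for one $w\in\bC^3$.
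\end{lemma}

For a $(-1)$-curve $E$, let $r_E(v)\coloneqq v+2(v\cdot E)E$ be the associated reflection of $\Pic X$.
For a configuration $\cE$, let $R(\cE)$ be the group generated by the $r_E$ with $E\in\cE$.
It acts on the hyperbolic space $\bH^n$ of the positive cone of $X$.
Put
$$\Pi\coloneqq\{v\in\bH^n: v\cdot E\ge0\text{ for all }E\in\cE\}.$$
We shall use two {\it moves} on words in the alphabet $\cE$:
\begin{enumerate}[(a)]
\item interchange two adjacent letters which are disjoint curves;
\item delete two adjacent equal letters.
\end{enumerate}
A word {\it reduces} to any word obtained from it by a sequence of moves.

\begin{lemma}\label{lem-coxeter}
Let $\cE$ be a configuration, and $w=r_{F_1}\cdots r_{F_m}$ with $F_i\in\cE$.
\begin{enumerate}[{\em (1)}]
\item If $w=1$, then the word $F_1\cdots F_m$ reduces to the empty word.
\item If the expression for $w$ is a shortest one, then for each $i$ the hyperplane orthogonal to $r_{F_1}\cdots r_{F_{i-1}}(F_i)$ separates $\Pi$ from $w\Pi$.
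\item If $w$ has finite order, then it is conjugate to a product of reflections in pairwise disjoint members of $\cE$.
\item If $X$ is a del Pezzo surface and $\cE$ consists of all its $(-1)$-curves, then $R(\cE)$ has finite index in $\Or(\Pic X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ample classes give interior points of $\Pi$.
For distinct $E,E'\in\cE$, the number $E\cdot E'$ is a non-negative integer, so the two hyperplanes are orthogonal or disjoint in $\bH^n$.
Hence $R(\cE)$ is a right-angled Coxeter group with fundamental chamber $\Pi$, in which $r_E$ and $r_{E'}$ commute exactly when $E\cap E'=\varnothing$ (cf.~\cite{Vi85}).
Now (1)--(3) are standard facts on Coxeter groups, (1) being Tits' solution of the word problem (cf.~\cite{Da08}).
In case (4), $\Pi$ is the projectivization of the nef cone, which is a polyhedral cone inside the closed positive cone.
So $\Pi$ has finite volume, and $R(\cE)$ is a lattice contained in the discrete group $\Or(\Pic X)$.
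\end{proof}

Fix a configuration $\cE$.
A {\it path} is a sequence of divisors $\Delta_0,\dots,\Delta_m$, with $\Delta_0$ acyclic, in which every step is of one of the following two kinds, for some $F_i\in\cE$:
\begin{align*}
\text{\it ascending:}\quad&\Delta_{i-1}\cdot F_i=0,&&\Delta_i=\Delta_{i-1}+F_i;\\
\text{\it descending:}\quad&\Delta_{i-1}\cdot F_i=-1,&&\Delta_i=\Delta_{i-1}-F_i.
\end{align*}
In either case one of $\cO_X(\Delta_{i-1})$ and $\cO_X(\Delta_i)$ is contained in the other, with quotient $\cS_{F_i}$.
Hence every $\Delta_i$ is acyclic.
A path is determined by $\Delta_0$ and the word $F_1\cdots F_m$, and its reverse is again a path.
The moves (a) and (b) turn a path into a path with the same first and last divisors.

Put $y_i\coloneqq2\Delta_i-K_X\in\Pic X$.
Since $y_{i-1}\cdot F_i=2\Delta_{i-1}\cdot F_i+1$, the two kinds of step are together described by
\begin{equation}\label{eq-step}
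y_{i-1}\cdot F_i=\pm1,\qquad y_i=r_{F_i}(y_{i-1}).
\end{equation}
A {\it loop} is a path with $\Delta_0=-H$ and $\Delta_m\sim-H$ (linear equivalence).
For a loop we have $y_0=y_m=y$, where $y=H-\sum E_i$.
We say that the loop {\it represents} $r_{F_m}\cdots r_{F_1}$.
Loops can be concatenated and reversed as words, so the represented elements form a subgroup
$$\Gamma(\cE)\subseteq\{g\in R(\cE): g(y)=y\}.$$

The last lemma of this section shows that Theorem \ref{thm-A} is not vacuous.

\begin{lemma}\label{lem-general}
If $n\le8$ and the points $p_i$ are general, then no three $(-1)$-curves of the del Pezzo surface $X$ have a common point.
\end{lemma}

\begin{proof}
Three concurrent $(-1)$-curves remain so after blowing up further general points.
We may therefore take $n=8$.
Suppose that distinct $(-1)$-curves $E,E',E''$ pass through a point $q$.
Choose a member $Y$ of the pencil $|-K_X|$ through $q$.
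It is reduced and irreducible because $-K_X\cdot Y=1$, and it maps isomorphically onto a plane cubic whose smooth locus contains every $p_i$.
Each of the three curves has intersection number $1$ with $Y$, so it cuts out the divisor $q$ on $Y$.
Thus $E-E'$ and $E-E''$ restrict trivially to $Y$.

These two classes are linearly independent.
Indeed, the $(-1)$-classes lie on a sphere in a translate of the negative definite space $K_X^\perp$, so no three of them are collinear.
A class $dH-\sum m_iE_i$ in $K_X^\perp$ is determined by the vector $(m_i)$.
Hence the $p_i$ satisfy two independent relations in the group law of the cubic.
There are finitely many triples $E,E',E''$, so such tuples $(p_i)$ form a set of dimension at most $9+8-2=15$ in $(\bP^2)^8$.
\end{proof}

\section{Some general results on acyclic sheaves}\label{sec-sheaves}

We first attach a $D$-vector space to every coherent sheaf on $X$, and give a criterion for a morphism of sheaves to be detected by it.
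We then prove two lemmas on paths.

\begin{lemma}\label{lem-abelian}
\begin{enumerate}[{\em (1)}]
\item Let $\cG$ be an acyclic torsion sheaf, and $\cF$ a coherent sheaf with $H^0(\cF)=0$.
Then the image and the kernel of any morphism $\cG\to\cF$ are acyclic.
\item Let $\cQ$ have a finite filtration with quotients of the form $\cS_E$, $E\in\cE$.
Then every nonzero acyclic subsheaf of $\cQ$ contains a copy of $\cS_E$ for some $E\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image has no sections, being a subsheaf of $\cF$.
Its $H^1$ is a quotient of $H^1(\cG)=0$, since torsion sheaves have no $H^2$.
So the image is acyclic, and then so is the kernel.

(2) Let $\cI$ be the subsheaf, and $\cQ_j$ the first term of the filtration with $\cI\cap\cQ_j\ne0$.
This intersection is the kernel of $\cI\to\cQ/\cQ_j$, so it is acyclic by (1).
It embeds in $\cQ_j/\cQ_{j-1}=\cS_E$, whose only nonzero acyclic subsheaf is $\cS_E$ itself.
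\end{proof}

Let $\cK$ be the following complex, in degrees $-1$ and $0$:
$$\cO_X(H)^{\oplus3}\otimes D\longrightarrow\big(\cO_X(2H)\oplus\cO_X(H)\big)\otimes D,\qquad(a_i)\longmapsto\Big(\sum z_ia_i,\ \sum x_ia_i\Big).$$
For a coherent sheaf $\cF$, define $\Phi^j(\cF)$ as the $j$-th hypercohomology group of $\cF\otimes\cK$, and put $\Phi\coloneqq\Phi^0$.
These are $\bC$-linear functors with values in right $D$-vector spaces.
As the terms of $\cK$ are flat, short exact sequences of sheaves give long exact sequences.

The kernel of the surjection $(z_i)\colon\cO_X(H)^{\oplus3}\to\cO_X(2H)$ is the globally generated bundle $\Omega\coloneqq\pi^*\big(\Omega^1_{\bP^2}(2)\big)$.
So $\cF\otimes\cK$ is quasi-isomorphic to its subcomplex $\cF\otimes\Omega\otimes D\to\cF(H)\otimes D$.
Put
$$W_\cF\coloneqq H^0(\cF(H)),\qquad U_\cF\coloneqq H^0(\cF\otimes\Omega)=\Big\{(a_i)\in W_\cF^{\oplus3}:\sum z_ia_i=0\Big\},$$
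and let $P_{\cF,i}\colon U_\cF\to W_\cF$ be the three projections.
We obtain a functorial exact sequence
\begin{equation}\label{eq-pencil}
U_\cF\otimes D\xrightarrow{\ P_\cF(x)\ }W_\cF\otimes D\longrightarrow\Phi(\cF).
\end{equation}

\begin{lemma}\label{lem-Phi}
\begin{enumerate}[{\em (1)}]
\item Let $\cQ$ be an acyclic torsion sheaf.
Then $P_\cQ(w)$ is bijective for general $w\in\bC^3$, and $\Phi^j(\cQ)=0$ for all $j$.
Hence $\Phi$ sends every nonzero morphism between acyclic line bundles to an isomorphism.
\item There are identifications $\Phi(\cO_X(-2H))=D=\Phi(\cO_X(-H))$ under which each linear form $\ell\colon\cO_X(-2H)\to\cO_X(-H)$ induces left multiplication by $\ell(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\cQ(H)$ and $\cQ\otimes\Omega$ are quotients of direct sums of copies of $\cQ$, so they have no higher cohomology.
Thus the $\Phi^j(\cQ)$ are the cohomology groups of the two-term complex $P_\cQ(x)$.
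Take $w$ with $[w]\notin\pi(\Supp\cQ)$.
Away from $\pi^{-1}[w]$, the map $(w_i)\colon\Omega\to\cO_X(H)$ is surjective, with kernel $\det\Omega\otimes\cO_X(-H)\simeq\cO_X$.
This gives an exact sequence
$$0\to\cQ\to\cQ\otimes\Omega\to\cQ(H)\to0.$$
Since $\cQ$ is acyclic, $P_\cQ(w)$ is bijective.
By Lemma \ref{lem-rank}, the square matrix $P_\cQ(x)$ is invertible.

(2) We compute with $\cK$ itself.
For $\cO_X(-2H)$, the only cohomology comes from the summand $\cO_X\otimes D$ in degree $0$.
So $\Phi(\cO_X(-2H))$ has the basis $(1,0)$.
For $\cO_X(-H)$, we get the cokernel of
$$D^{\oplus3}\to\big(H^0(\cO_X(H))\otimes D\big)\oplus D,\qquad(a_i)\mapsto\Big(\sum z_i\otimes a_i,\ \sum x_ia_i\Big),$$
which we identify with $D$ by $(\ell\otimes a,b)\mapsto\ell(x)a-b$.
Multiplication by $\ell$ sends $(1,0)$ to $(\ell\otimes1,0)$, that is, to $\ell(x)$.
\end{proof}

\begin{prop}\label{prop-inj}
Let $0\to\cO_X(-H)\to\cC\to\cQ\to0$ be exact, where $\cQ$ is an acyclic torsion sheaf.
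Assume that $\cC$ has no nonzero acyclic torsion subsheaf.
Then $\Phi(u)\ne0$ for every nonzero morphism $u\colon\cO_X(-H)\to\cC$.
\end{prop}

\begin{proof}
Write $U,W,P_i$ for $U_\cC,W_\cC,P_{\cC,i}$.
Since $U_{\cO_X(-H)}=0$, the map $U\to U_\cQ$ is injective.
So $P(w)$ is injective for general $w$, by Lemma \ref{lem-Phi} (1).

View $u$ as an element of $W$, and suppose that $\Phi(u)=0$.
By the functoriality of \eqref{eq-pencil}, $u\otimes1$ lies in the image of $P(x)$.
Hence the induced map $U\otimes D\to(W/\bC u)\otimes D$ is not injective.
Lemma \ref{lem-rank} gives a subspace $U'\ne0$ such that $W'\coloneqq\sum P_i(U')\subseteq W$ has dimension at most $\dim U'$.
The injectivity of $P(w)$ forces $\dim W'=\dim U'$.
It also shows that
$$\sum z_iP_i\colon U'\otimes\cO_X(-2H)\longrightarrow W'\otimes\cO_X(-H)$$
is an isomorphism at a general point.
This map is therefore injective, and its cokernel $\cG$ is an acyclic torsion sheaf.
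By the definition of $U$, the nonzero evaluation map $W'\otimes\cO_X(-H)\to\cC$ factors through $\cG$.
As $H^0(\cC)=0$, its image is an acyclic torsion sheaf by Lemma \ref{lem-abelian} (1).
This contradicts the assumption on $\cC$.
\end{proof}

Call a path {\it ascending} if all of its steps are.

\begin{lemma}\label{lem-peak}
Let $\mu F$ be a path in which $\mu$ is ascending and the last step is descending.
If the letter $F$ occurs in $\mu$, then $\mu F$ reduces to an ascending path.
\end{lemma}

\begin{proof}
Just after the last occurrence of $F$ in $\mu$, the divisor has degree $-1$ on $F$.
Each later letter $F'$ of $\mu$ raises this degree by $F'\cdot F\ge0$.
At the end of $\mu$ the degree is again $-1$.
So all these later letters are disjoint from $F$, and the two letters $F$ can be brought together and deleted.
\end{proof}

The next lemma is the main geometric step.

\begin{lemma}\label{lem-valley}
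Let $E\in\cE$, and let $\gamma=(\Delta_0,\dots,\Delta_m)$ be a path such that
\begin{enumerate}[{\em (i)}]
\item $\Delta_0\cdot E=0$, and the letter $E$ does not occur in $\gamma$;
\item every neighbour of $E$ has non-negative coefficient in every $\Delta_i-\Delta_0$.
\end{enumerate}
Then $\gamma$ reduces to a path $\alpha\mu$, where all letters of $\alpha$ are disjoint from $E$, and $\mu$ is ascending and either empty or starts with a neighbour of $E$.
In particular, if no neighbour of $E$ appears in $\Delta_m-\Delta_0$, then $\mu$ is empty.
\end{lemma}

\begin{proof}
The condition on the first letter of $\mu$ can always be achieved by transferring initial letters of $\mu$ to $\alpha$.
By induction on $m$, we may assume that $\gamma=\alpha\mu F$, with $\alpha$ and $\mu$ as in the statement.
If the last step is ascending, we are done.
If it is descending and $F$ occurs in $\mu$, we apply Lemma \ref{lem-peak}.

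So suppose that it is descending and that $F$ does not occur in $\mu$.
By (ii), $F$ is not a neighbour of $E$, so $F\cap E=\varnothing$.
It suffices to show that $F$ is disjoint from all letters of $\mu$, for then $F$ can be moved to the end of $\alpha$.
We may assume that $\mu$ is not empty.
Let $A$ be its first divisor, $E'$ its first letter, and $L=A+E'+Z$ its last divisor.
Here $Z$ is effective and does not contain $F$.
We have $A\cdot E=A\cdot E'=0$.
Put
$$c\coloneqq E\cdot E'\ge1,\qquad M\coloneqq A+E+E'.$$
The divisor $A+E$ is acyclic, and there is an exact sequence
$$0\to\cO_X(A+E)\to\cO_X(M)\to\cO_{E'}(c-1)\to0.$$
Hence $H^1(\cO_X(M))=0$, and $|M|$ is non-empty and has no base point on $E'$.

Both $L$ and $L-F$ are acyclic.
So the sections of $\cO_X(L+E)$ and of $\cO_X(L-F+E)$ correspond bijectively to the sections of their restrictions to $E$.
These restrictions are isomorphic, because $F\cap E=\varnothing$.
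It follows that $F$ lies in every member of $|L+E|=|M+Z|$, and hence in every member of $|M|$.
This has two consequences.
First, $F\cap E'=\varnothing$.
Second, $M-F$ is linearly equivalent to an effective divisor, so $H^2(\cO_X(M-F))=0$ by Serre duality and $p_g(X)=0$.
Together with $H^1(\cO_X(M))=0$, the latter gives $H^1(F,\cO_X(M)|_F)=0$, i.e., $M\cdot F\ge-1$.
Therefore
$$-1=L\cdot F=M\cdot F+Z\cdot F\ge-1+Z\cdot F.$$
Thus $Z\cdot F=0$, and $F$ is disjoint from $Z$ as well.
\end{proof}

\section{Proofs of Theorems \ref{thm-A} and \ref{thm-B}}\label{sec-proofs}

Both theorems will follow from Proposition \ref{prop-hol} below, which holds for any configuration $\cE$.
Fix a point $o\in X$ lying on no member of $\cE$.

Let $\gamma=(\Delta_0,\dots,\Delta_m)$ be a path, and put $\cL_i\coloneqq\cO_X(\Delta_i)$.
By Lemma \ref{lem-Phi} (1), $\Phi$ turns the inclusion between $\cL_{i-1}$ and $\cL_i$ into an isomorphism.
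Composing these isomorphisms, inverted at the descending steps, we get
$$T_\gamma\colon\Phi(\cL_0)\to\Phi(\cL_m).$$
If $\gamma$ is a loop, there is a unique rational function $\varphi$ with $\dv\varphi=\Delta_m-\Delta_0$ and $\varphi(o)=1$.
Multiplication by $\varphi$ is an isomorphism $\cL_m\to\cL_0$.
Define the {\it holonomy} of $\gamma$ as
$$h(\gamma)\coloneqq\Phi(\varphi)\circ T_\gamma\in\Aut_D\big(\Phi(\cO_X(-H))\big)=D^\times.$$

\begin{prop}\label{prop-hol}
The holonomy of a loop depends only on the element it represents, and defines a homomorphism $h\colon\Gamma(\cE)\to D^\times$.
If $h(g)\in\bC^\times$, then $g=1$.
\end{prop}

\begin{proof}
If a loop $\gamma$ is followed by a loop $\gamma'$, then multiplication by $\varphi$ identifies the second part of the chain of sheaves with the chain of $\gamma'$.
So the holonomy of the concatenation is $h(\gamma')h(\gamma)$.
Move (b) clearly does not change $T_\gamma$.
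Neither does move (a), since the four sheaves involved form a commutative square of inclusions.
The first assertion now follows from Lemma \ref{lem-coxeter} (1).

Suppose that $h(g)=\lambda\in\bC^\times$.
Let $\gamma=F_1\cdots F_m$ be a shortest loop representing $g$.
For $1\le i\le m$, let $\cM_i$ be the smaller of $\cL_{i-1}$ and $\cL_i$.
Glue the $\cL_i$ along the $\cM_i$, that is, define a sheaf $\cC$ by
\begin{equation}\label{eq-glue}
0\to\bigoplus_{i=1}^m\cM_i\longrightarrow\bigoplus_{i=0}^m\cL_i\xrightarrow{\ (\iota_i)\ }\cC\to0,
\end{equation}
where $\cM_i$ is mapped by the difference of its two inclusions.
The first map is injective because it is so at the generic point.
We can build $\cC$ from $\cL_0$ one step at a time.
A descending step changes nothing, and an ascending step is a pushout which enlarges the sheaf with quotient $\cS_{F_i}$.
So $\iota_0$ is injective, and $\cQ\coloneqq\cC/\cL_0$ is filtered by sheaves $\cS_E$ with $E\in\cE$.

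\smallskip
{\it Step 1: $\Hom(\cS_E,\cC)=0$ for every $E\in\cE$.}
For a line bundle $\cL$, the resolution $0\to\cO_X\to\cO_X(E)\to\cS_E\to0$ gives $\mathcal{H}om(\cS_E,\cL)=0$ and $\mathcal{E}xt^1(\cS_E,\cL)=\cL|_E$.
Hence $\Ext^1(\cS_E,\cL)=H^0(\cL|_E)$, functorially in $\cL$.
By \eqref{eq-glue}, a nonzero morphism $\cS_E\to\cC$ thus gives sections
$$\sigma_i\in H^0(\cM_i|_E)\ \ (1\le i\le m),\qquad\tau_i\in H^0(\cL_i|_E)\ \ (0\le i\le m),$$
such that $\sigma_i$ maps to both $\tau_{i-1}$ and $\tau_i$, we have $\tau_0=\tau_m=0$, and some $\sigma_i$ is nonzero.
One of the two maps out of $\cM_i|_E$ is the identity, so some $\tau_i$ is nonzero too.
The other map is injective if $F_i\ne E$, and zero if $F_i=E$.

Let $\tau_a,\dots,\tau_b$ be a maximal run of nonzero sections.
By the last sentence, step $a$ descends along $E$, step $b+1$ ascends along $E$, and the letter $E$ does not occur in between.
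In particular $\Delta_a\cdot E=\Delta_b\cdot E=0$, so $\tau_a$ and $\tau_b$ vanish nowhere.
It follows that
$$\dv\tau_i=(\Delta_i-\Delta_a)|_E\qquad(a\le i\le b).$$
These divisors on $E$ are effective, and the last one is zero.
Since $\cE$ is a configuration, distinct neighbours of $E$ meet $E$ in disjoint sets.
So every neighbour of $E$ has non-negative coefficient in $\Delta_i-\Delta_a$, and coefficient zero when $i=b$.
By Lemma \ref{lem-valley}, the part of $\gamma$ from $\Delta_a$ to $\Delta_b$ reduces to a path whose letters are disjoint from $E$.
The letters $F_a=E$ and $F_{b+1}=E$ can then be brought together and deleted.
Moves never increase the length, so this contradicts the choice of $\gamma$.

\smallskip
{\it Step 2: $\iota_0$ and $\iota_m$ have the same image.}
A torsion subsheaf of $\cC$ embeds in $\cQ$.
So by Step 1 and Lemma \ref{lem-abelian} (2), $\cC$ has no nonzero acyclic torsion subsheaf.
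The maps $\iota_i$ are compatible with the inclusions, whence
$$\Phi(\iota_0)=\Phi(\iota_m)\circ T_\gamma=\lambda\,\Phi(\iota_m\circ\varphi^{-1}).$$
Proposition \ref{prop-inj} now gives $\iota_0=\lambda\,\iota_m\circ\varphi^{-1}$.

\smallskip
{\it Step 3: every $\Delta_i-\Delta_0$ is effective.}
Suppose not.
Take $E\in\cE$ and the first index $j$ at which $E$ has coefficient $-1$ in $\Delta_j-\Delta_0$.
Let $L_i\subset\bC(X)$ be the stalk of $\cL_i$ at the generic point of $E$, so that $L_j\subsetneq L_{j-1}=L_0$.
Map $L_i$ to $\bC(X)/L_j$ by the natural map if $i<j$, and by zero if $i\ge j$.
These maps are compatible with the inclusions, so they define a homomorphism on the stalk of $\cC$.
It is nonzero on the image of $L_0$ and zero on the image of $L_m$.
This contradicts Step 2.

\smallskip
By Step 3, Lemma \ref{lem-peak} applies to each descending step of $\gamma$ in turn.
So $\gamma$ reduces to an ascending path.
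The sum of the letters of that path is the principal divisor $\Delta_m-\Delta_0$, so the path is empty.
Hence $g=1$.
\end{proof}

Note that $y^2=1-n<0$, and that the classes $f_i\coloneqq H-E_i$ form a basis of $y^\perp\subset\Pic X$ with $f_i\cdot f_j=1-\delta_{ij}$.
We identify $y^\perp$ with $\Lambda_n$ in this way.
The stabilizer of $y$ in $\Or(\Pic X)$ acts faithfully on $\Lambda_n$.

\begin{proof}[Proof of Theorem \ref{thm-A}]
By conditions (i) and (ii), the set $\cE$ of all $(-1)$-curves is a configuration.

(1) The sublattice $\bZ y\oplus\Lambda_n$ has finite index in $\Pic X$.
So a finite-index subgroup of $\Or(\Lambda_n)$ extends to isometries of $\Pic X$ fixing $y$.
By Lemma \ref{lem-coxeter} (4), $\Gamma$ has finite index in $\Or(\Lambda_n)$.
It is therefore an arithmetic lattice, and it is non-uniform because $f_1^2=0$.
Since $y\equiv K_X\pmod2$, the number $y\cdot e$ is odd for every class $e$ with $e^2=-1$.
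So $y$ is not fixed by a non-empty product of reflections in mutually orthogonal such classes.
By Lemma \ref{lem-coxeter} (3), $\Gamma$ is torsion-free.

(2) By Proposition \ref{prop-hol}, it is enough to show that $\Gamma=\Gamma(\cE)$.
Let $g\in\Gamma$, and take a shortest expression $g^{-1}=r_{F_1}\cdots r_{F_m}$.
Put
$$e_i\coloneqq r_{F_1}\cdots r_{F_{i-1}}(F_i),\qquad y_i\coloneqq r_{F_i}\cdots r_{F_1}(y).$$
The class $v\coloneqq\sum f_i=-K_X+(n-3)H$ is ample and orthogonal to $y$.
By Lemma \ref{lem-coxeter} (2), the hyperplane $e_i^\perp$ meets the segment from $v$ to $g^{-1}(v)$, and this segment lies in $y^\perp$.
So $y$ and $e_i$ are both orthogonal to a vector of positive square.
The intersection form is negative definite on the orthogonal complement of that vector, and the Cauchy--Schwarz inequality gives
$$(y\cdot e_i)^2\le n-1\le7.$$
As $y\cdot e_i$ is odd, we get $y_{i-1}\cdot F_i=y\cdot e_i=\pm1$.
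By \eqref{eq-step}, the word $F_1\cdots F_m$ defines a path starting at $-H$.
It is a loop because $y_m=g(y)=y$, and it represents $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $N_{ij}\sim H-E_i-E_j$ be the proper transform of the line $p_ip_j$.
By conditions (i) and (ii), the curves $E_i$ and $N_{ij}$ form a configuration $\cE$.
Put $A\coloneqq-2H+\sum_kE_k$, which is acyclic since it is Serre dual to $-H$.
Let $\gamma_{ij}$ be the path from $A$ which ascends along $N_{ij}$ and then descends along each $E_k$ with $k\ne i,j$.
In terms of divisor classes, it is
$$-2H+\sum_kE_k\ \longrightarrow\ -H+\sum_{k\ne i,j}E_k\ \longrightarrow\ \cdots\ \longrightarrow\ -H.$$
Its $n-1$ letters are pairwise disjoint, and they span the orthogonal complement of $\langle f_i,f_j\rangle$ in $\Pic X$.
So the product of the corresponding reflections preserves $y^\perp$ and acts on it as $\beta_{ij}$.
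Hence the reverse of $\gamma_{kl}$, followed by $\gamma_{ij}$, is a loop representing $\beta_{ij}\beta_{kl}$.
This shows that $B_n^+\subseteq\Gamma(\cE)$.

It remains to compute the holonomy of this loop.
Let $\epsilon\colon\cO_X(-2H)\to\cO_X(A)$ be the inclusion.
Consider two morphisms from $\cO_X(-2H)$ to $\cO_X(-H+\sum_{k\ne i,j}E_k)$: the map $\epsilon$ followed by the first step of $\gamma_{ij}$, and multiplication by $\ell_{ij}$ followed by the inclusion of $\cO_X(-H)$.
Both have divisor $N_{ij}+\sum_kE_k$, so they are proportional.
Thus $T_{\gamma_{ij}}=\Phi(\ell_{ij})\circ\Phi(\epsilon)^{-1}$ up to $\bC^\times$.
By Lemma \ref{lem-Phi} (2),
$$h(\beta_{ij}\beta_{kl})=\ell_{ij}(x)\,\ell_{kl}(x)^{-1}\quad\text{in }D^\times/\bC^\times.$$
The theorem now follows from Proposition \ref{prop-hol}.
\end{proof}

\section{Proofs of Propositions \ref{prop-coble} and \ref{prop-cons}}

\begin{proof}[Proof of Proposition \ref{prop-coble}]
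Let $A_i\subset S$ be the exceptional curve over $q_i$.
Since $S$ is general, contracting $A_i$ and $A_j$ gives a del Pezzo surface $Y$ of degree $1$ (cf.~\cite{CD12}).
The system $|-2K_Y|$ makes $Y$ a double cover of a quadric cone, with covering involution $b_{ij}$.
The image of $C$ in $Y$ is an irreducible member of $|-2K_Y|$, hence the preimage of a smooth conic.
Its singular points $q_i$ and $q_j$ must lie on the ramification curve.
So $b_{ij}$ fixes them and lifts to $S$.
Moreover, $b_{ij}|_C$ is the involution of a double cover of the conic, of which $A_i\cap C$ and $A_j\cap C$ are two fibres.

(1) The classes $f_i\coloneqq A_i-K_S$ satisfy $f_i\cdot f_j=1-\delta_{ij}$ and span $K_S^\perp$ over $\bQ$.
The involution $b_{ij}$ fixes $K_S$, $A_i$, $A_j$, and acts as $-1$ on their orthogonal complement.
So it acts on $K_S^\perp$ as $\beta_{ij}$.
An automorphism acting trivially on $K_S^\perp$ acts trivially on $\Pic S$.
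It then comes from a projective transformation fixing the ten nodes, and is the identity.

(2) Identify $C$ with $\bP^1$.
Choose a basis $\sigma_0,\sigma_1,\sigma_2$ of the traceless $2\times2$ matrices with $\tr(\sigma_a\sigma_b)=2\delta_{ab}$, and use it to identify their projective space with $\bP^2$.
Let $p_i$ be the class of the traceless matrices whose eigenlines are the two points of $A_i\cap C$.
A matrix interchanging these eigenlines is traceless and orthogonal to $p_i$ for the trace form.
So $b_{ij}|_C$ is orthogonal to $p_i$ and $p_j$, i.e., it is represented by $\ell_{ij}(\sigma_0,\sigma_1,\sigma_2)$.
The formula follows, with $s_0=\sigma_1\sigma_0^{-1}$ and $t_0=\sigma_2\sigma_0^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cons}]
Let $\Gamma\subset\Or(\Lambda_8)$ be given by Theorem \ref{thm-A} and Lemma \ref{lem-general}.

(1) We embed one form in another, as in Agol--Long--Reid \cite{ALR01}.
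The space $\Lambda_8\otimes\bQ$ has signature $(1,7)$, and its dimension exceeds that of $q$ by at least $3$.
So it represents $q$ over every completion of $\bQ$, and hence over $\bQ$ by the Hasse--Minkowski theorem.
Extending isometries by the identity gives an embedding of $\bQ$-groups $\Or(q)\to\Or(\Lambda_8\otimes\bQ)$.
It maps a finite-index subgroup of $\Or(q,\bZ)$ into the torsion-free arithmetic group $\Gamma$.
Every Bianchi group is commensurable with such a group with $d=3$, and the anisotropic form $7u_0^2-u_1^2-u_2^2-u_3^2$ gives a closed $3$-manifold.

(2) By Kapovich--Potyagailo--Vinberg \cite{KPV08}, every non-uniform arithmetic lattice in $\SO(d,1)$ with $d\ge6$ has a finitely generated subgroup which is not finitely presented.
Apply this to the orientation-preserving subgroup of $\Gamma$.

(3) By Lewin \cite{Le74}, $D$ embeds in the Malcev--Neumann series field of an ordered free group $F_2$.
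Taking leading terms gives a homomorphism $D^\times\to\bC^\times\times F_2$.
Let $G\subset D^\times$ be infinite and finitely generated.
If its image is infinite, then the image maps onto $\bZ$.
Otherwise the kernel $G_0\subseteq G$ is a non-trivial finitely generated subgroup of finite index, consisting of series with leading term $1$.
Let $w>1$ be the least monomial other than $1$ occurring in a finite set of generators of $G_0$.
The coefficient of $w$ is then a nonzero homomorphism $G_0\to(\bC,+)$, and its image maps onto $\bZ$.
\end{proof}

\end{document}
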